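# Sampling and atomic decomposition of coorbit spaces without oscillation estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Christensen and Ólafsson identifies a coorbit space with a reproducing kernel space on the group, but gives no discretization. We add a discretization theorem for weighted $L^p$ coorbits. It assumes only that the kernel has finite weighted $L^2$ and $L^q$ norms for some $q<\min(p,p')$. A well-spread sampling set then always exists. It can be chosen to give an atomic decomposition and a Banach frame exactly when convolution with the kernel is bounded. In particular, the necessary condition found by Dahlke et al. for non-integrable kernels is also sufficient. No smoothness, amalgam condition or irreducibility is needed.

## 1. Introduction

### 1.1 Setting

Let $G$ be a second countable locally compact group with a left Haar measure. Write $\ell_xF(y)=F(x^{-1}y)$ and $F^\vee(x)=F(x^{-1})$.

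Following [1], let $S$ be a Fréchet space that is continuously embedded and weakly dense in its conjugate dual $S^*$. Let $\pi$ be a continuous representation of $G$ on $S$, with contragredient $\pi^*$, and let $u\in S$ be cyclic. For a left-invariant Banach function space $Y$, put
$$W\phi(x)=\langle\phi,\pi(x)u\rangle,\qquad K=Wu,\qquad \mathrm{Co}\,Y=\{\phi\in S^*:W\phi\in Y\},$$
with $\|\phi\|=\|W\phi\|_Y$. The hypotheses of [1] are:

- **(R1)** $Wv*K=Wv$ for all $v\in S$.
- **(R2)** $F\mapsto\int FK^\vee$ is continuous on $Y$.
- **(R3)** If $F=F*K\in Y$, then $v\mapsto\int F(x)\langle\pi^*(x)u,v\rangle\,dx$ belongs to $S^*$.
- **(R4)** $\phi\mapsto\int (W\phi)K^\vee$ is weakly continuous on $S^*$.

**Theorem** ([1, Theorem 2.3]). *Under (R1)–(R4), $\mathrm{Co}\,Y$ is a $\pi^*$-invariant Banach space. The map $W$ is an isometric isomorphism onto $\{F\in Y:F*K=F\}$ and intertwines $\pi^*$ with left translation.*

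We call $\mathrm{Co}\,Y$ *well defined* if this conclusion holds and $K*K=K$. This is all we use, so our results also apply to the coorbit spaces of [6, 7].

Fix continuous positive weights $w,m$ with
$$w(xy)\le w(x)w(y),\qquad w^\vee=w,\qquad m(xy)\le\min\{m(x)w(y),\,w(x)m(y)\}.$$
Let $\|F\|_{L^p_m}=\|mF\|_p$. Given a family $(x_i)$ in $G$, let $\|c\|_{\ell^p_m}^p=\sum|m(x_i)c_i|^p$.

The family is *$U$-dense* if $\bigcup x_iU=G$. It is *relatively separated* if $\sup_x\#\{i:x_i\in xQ\}<\infty$ for all compact $Q$. It is *well spread* if both hold for some compact unit neighbourhood $U$. It gives

- an *atomic decomposition* if synthesis, $c\mapsto\sum c_i\pi^*(x_i)u$, is bounded from $\ell^p_m$ to $\mathrm{Co}\,L^p_m$ and has a bounded linear right inverse;
- a *Banach frame* if analysis, $\phi\mapsto(W\phi(x_i))_i$, is bounded from $\mathrm{Co}\,L^p_m$ to $\ell^p_m$ and has a bounded linear left inverse.

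### 1.2 Previous results

Feichtinger and Gröchenig [2, 3] obtain both properties when $K$ lies in a weighted $L^1$ amalgam space. In [1], non-integrable kernels are discretized only for the Bergman spaces of the disc. Christensen [4] (see also [5]) treats Lie groups and differentiable $u$, assuming that convolution with the absolute values of derivatives of $K$ is bounded.

Dahlke et al. [6, 7] study unitary representations with $K\in\bigcap_{1<s<\infty}L^s_w$. They show in [7] that boundedness of $F\mapsto F*K$ on $L^p_m$ is necessary for a discretization theory of the classical kind, and that it can fail. Their sufficient condition requires a second, regular kernel that reproduces $K$. The later paper [8] passes to Fréchet coorbit spaces, and assumes an oscillation bound and a left inverse for the discretization operator.

In Hilbert spaces no regularity is needed. This was shown by Nitzan–Olevskii–Ulanovskii [10] for exponentials and by Freeman–Speegle [11] in general, using the Marcus–Spielman–Srivastava theorem [9]. See [12, 13] for refinements.

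For $N$-dimensional spaces with a $(2,\infty)$ Nikolskii inequality, Dai and Kosov discretize $L^p$ norms with $O(N)$ points if $p\le2$ [14] and with $O(N^{p/2})$ points if $p>2$ [15]. Both orders are sharp. So for $p>2$, $L^2$ bounds on the kernel alone do not give sampling at bounded density.

### 1.3 New results

Our only additional hypothesis is
$$K,\ K^\vee\in L^q_w\cap L^2_w\quad\text{for some }1\le q<2.\tag{H}$$
Let $B_p\in[0,\infty]$ be the norm of $F\mapsto F*K$ on $L^p_m$.

**Theorem A.** *Assume $K*K=K$ and (H). Let $q<r<2$, let $0<\varepsilon<1$, and let $U$ be a unit neighbourhood. There are a $U$-dense, relatively separated family $(x_i)$, a number $\delta>0$ and weights $\mu_i\in[\delta,2\delta]$ such that the following hold for every $p\in[r,r']$ for which $\mathrm{Co}\,L^p_m$ is well defined.*

*(a) For all $\phi\in\mathrm{Co}\,L^p_m$,*
$$(1-\varepsilon)\|\phi\|^p\le\sum_i\mu_i\,|m(x_i)\langle\phi,\pi(x_i)u\rangle|^p\le(1+\varepsilon)\|\phi\|^p .$$

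*(b) Synthesis is bounded from $\ell^p_m$ to $\mathrm{Co}\,L^p_m$ if and only if $B_p<\infty$.*

*(c) If $B_p<\infty$, then $\mathbf S\phi=\sum_i\mu_i\langle\phi,\pi(x_i)u\rangle\pi^*(x_i)u$ converges unconditionally and $\|\mathrm{Id}-\mathbf S\|\le\varepsilon B_p$. If $\varepsilon B_p<1$, the family gives an atomic decomposition and a Banach frame, and*
$$\phi=\sum_i\mu_i\langle\mathbf S^{-1}\phi,\pi(x_i)u\rangle\,\pi^*(x_i)u .$$

**Corollary B.** *Suppose that $K^\vee=\overline K$, as for unitary representations, and that (H) holds with $q<\min(p,p')$. Suppose $\mathrm{Co}\,L^p_m$ and $\mathrm{Co}\,L^{p'}_{1/m}$ are well defined. The following are equivalent.*

1. *$F\mapsto F*K$ is bounded on $L^p_m$.*
2. *Some well-spread family gives an atomic decomposition and a Banach frame for both spaces.*

In the setting of [6, 7] this applies to every $1<p<\infty$ and every $m$. The implication 2 ⇒ 1 is essentially the obstruction of [7]. The converse is new.

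Both results follow from a theorem on Riemann sums that involves no group. Let $X$ be a second countable locally compact Hausdorff space with a Radon measure $\mu$. Let $1\le q<r<2$ and $M\ge1$. Let $k:X\times X\to\mathbb C$ be continuous and satisfy:

- **(K1)** For every $x$, the functions $k(x,\cdot)$ and $k(\cdot,x)$ vanish at infinity and have norm at most $M$ in $L^q$ and in $L^2$.
- **(K2)** Both depend continuously on $x$ as elements of $L^2$.
- **(K3)** $\int k(x,z)k(z,y)\,d\mu(z)=k(x,y)$ for all $x,y$.

Put $TF(x)=\int k(x,y)F(y)\,d\mu(y)$ and $\mathcal R_p=\{f\in L^p:Tf=f\}$. Define $T^\dagger$ and $\mathcal R^\dagger_p$ in the same way from $k^\dagger(x,y)=\overline{k(y,x)}$.

**Theorem C.** *There are $\gamma,\delta_0,C>0$, depending only on $q,r,M$, with the following property. Let $0<\delta\le\delta_0$. Let $(X_i)$ be any locally finite partition of $X$ into relatively compact Borel sets with $\mu_i=\mu(X_i)\in[\delta,2\delta]$. Then there are points $x_i\in\overline{X_i}$ such that, for all $p\in[r,r']$,*
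$$\Big|\sum_i\mu_i|f(x_i)|^p-\|f\|_p^p\Big|\le C\delta^\gamma\|f\|_p^p\qquad(f\in\mathcal R_p\cup\mathcal R_p^\dagger),\tag{1}$$
$$\Big|\sum_i\mu_if(x_i)\overline{g(x_i)}-\int f\bar g\,d\mu\Big|\le C\delta^\gamma\|f\|_p\|g\|_{p'}\qquad(f\in\mathcal R_p,\ g\in\mathcal R^\dagger_{p'}).\tag{2}$$

For $p\le2$, inequality (1) is an infinite-dimensional relative of [14]. The substantially new parts are (1) for $p>2$ and (2) for $p\ne2$. It is (2) that gives linear reconstruction.

**Scope.** Let $w=m=1$ and let $\pi$ be unitary. Condition (R2) for $L^p$ says that $K\in L^{p'}$. The atoms belong to $\mathrm{Co}\,L^p$ exactly when $K\in L^p$. These two necessary conditions define an interval of exponents, and our results cover its whole interior. We do not settle its endpoints, and we treat only weighted Lebesgue spaces $Y$. Even for $K\in L^1$, Theorem A removes the classical amalgam condition on $u$ when $1<p<\infty$.

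**Example.** Let $G=\mathbb R$ and $\Omega=\bigcup_{j\ge1}[j!,\,j!+2^{-j}]$. Let $u=K=\int_\Omega e^{2\pi \mathrm ix\xi}\,d\xi$, with $G$ acting by translations. Then $\|K\|_s\le C_s\sum_j2^{-j/s'}<\infty$ for all $s>1$. The Marcinkiewicz multiplier theorem gives $B_p<\infty$ for $1<p<\infty$. So each Paley–Wiener space $\{F\in L^p:F*K=F\}$ has an atomic decomposition by well-spread translates of $K$.

On the other hand, take $0\neq\hat\varphi\in C_c^\infty(0,2^{-j-1})$. The function $\varphi(x)(e^{2\pi \mathrm ij!x}-e^{2\pi \mathrm i(j+1)!x})$ lies in this space and vanishes on $\frac1{j!}\mathbb Z$. Hence no theorem of the classical form "every sufficiently dense well-spread family works" can cover this example.

**Method and credit.** We start from a very fine sample and halve it repeatedly, as in [10–12]. Each half is chosen by the Lovász local lemma applied to connected configurations, an idea used in [18] and in [14, 15]. From Dai and Kosov we take the form of Lemma 2, the statement of Lemma 4, and the use of penalized integer minimization. The main new step is Proposition 5. It combines infinitely many scales of the kernel at a cost proportional to the $p$-th power of the norm.

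## 2. Codes and signs

Fix $1\le q<r<2$ and put $\kappa=r'+6$. Constants $C$ depend only on $q$ and $r$, and in Section 4 also on $M$. Let $I$ be a finite set. Norms on $\mathbb C^I$ refer to counting measure, and $\|v\|_0$ is the size of the support of $v$.

A *code* is a countably supported function $\nu\ge0$ on the nonzero vectors $v:I\to\mathbb C^d$. Its *load* is
$$\|\nu\|=\max_{i\in I}\sum_{v:\,v_i\ne0}\nu(v).$$
All our codes have load at most $1/2$. The *cost* of a vector $z$ is
$$c_\nu(z)=\min\Big\{\sum_l\log\frac1{\nu(v_l)}:\ z=\sum_lv_l,\ \text{the } v_l\neq0\text{ having disjoint supports}\Big\}\in[0,\infty],$$
with $c_\nu(0)=0$. Increasing $\nu$ can only decrease costs.

Let $\theta:\mathbb C^d\to\mathbb C^{d'}$ satisfy $\theta(0)=0$ and act on vectors pointwise. Define $\theta_*\nu(v')=\sum_{\theta(v)=v'}\nu(v)$ for $v'\ne0$. Since $\theta$ does not enlarge supports,
$$\|\theta_*\nu\|\le\|\nu\|,\qquad c_{\theta_*\nu}(\theta(z))\le c_\nu(z).\tag{3}$$

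The first lemma allows overlapping summands. Its proof is the usual induction from cluster expansions (compare [19]).

**Lemma 1.** *If $\|\nu\|\le\eta\le1/2$, there is a code $\hat\nu$ with $\|\hat\nu\|\le\eta$ such that, for all nonzero $v_1,\dots,v_n$ (repetitions allowed),*
$$c_{\hat\nu}\Big(\sum_lv_l\Big)\le\sum_l\Big(\log\frac1{\nu(v_l)}+\eta\|v_l\|_0\Big).$$

*Proof.* Call two vectors adjacent if their supports meet. A *cluster* is a finite nonempty multiset of vectors from the support of $\nu$ that is connected under adjacency. Its weight is the product of $\nu(v)e^{-\eta\|v\|_0}$ over its members. Let $Z_n(v)$ be the total weight of the clusters that contain $v$ and have at most $n$ members.

We claim that $Z_n(v)\le\nu(v)$. This is clear for $n=0$. Deleting one copy of $v$ from a cluster leaves a possibly empty collection of connected components. These are distinct clusters, each has a member adjacent to $v$, and together they determine the original cluster. By induction, the total weight of the clusters with at most $n-1$ members, one of them adjacent to $v$, is at most
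$$\sum_{i\in\operatorname{supp}v}\ \sum_{v':\,v'_i\ne0}Z_{n-1}(v')\le\eta\|v\|_0 .$$
Since $\prod(1+t_l)\le\exp\sum t_l$, we get $Z_n(v)\le\nu(v)e^{-\eta\|v\|_0}e^{\eta\|v\|_0}$. This proves the claim.

For $z\neq0$, let $\hat\nu(z)$ be the total weight of the clusters with sum $z$. If $z_i\ne0$, each such cluster has a member with $v_i\neq0$. So the claim gives $\|\hat\nu\|\le\eta$.

Finally, we may assume all $\nu(v_l)>0$. Split $v_1,\dots,v_n$ into connected components. Their sums have disjoint supports, and $\hat\nu$ of each nonzero sum is at least the weight of its component. ∎

From now on $I$ is partitioned into pairs, and numbers $\beta_i\in[1,2]$ are given. A *paired signing* is a vector $\sigma\in\{\pm1\}^I$ with opposite signs on each pair. The next lemma is a variant of [15, Lemma 3.1].

**Lemma 2.** *Let $0<\lambda\le1/2$, and let $\nu$ be a code supported on indicator vectors, with $\|\nu\|\le\lambda^2$. There is a paired signing such that*
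$$\Big|\sum_{i\in Z}\sigma_i\beta_i\Big|\le10\lambda|Z|+\lambda^{-1}c_\nu(1_Z)\qquad\text{for all }Z\subseteq I.$$

*Proof.* We use the local lemma [17, Lemma 5.1.1]. It states that finitely many events $\mathcal B_V$ can all be avoided if there are $t_V\in[0,1)$ with
$$\mathbb P(\mathcal B_V)\le t_V\prod_{V'\sim V}(1-t_{V'}),$$
where $\mathcal B_V$ is mutually independent of the other events $\mathcal B_{V'}$ with $V'\not\sim V$.

Choose the signs uniformly and independently on the pairs. For each $V$ with $\nu(1_V)>0$, put $\xi_V=\sum_{i\in V}\sigma_i\beta_i$ and $t_V=2\nu(1_V)\le1/2$. Let $\mathcal B_V$ be the event
$$\lambda|\xi_V|>10\lambda^2|V|+\log(1/\nu(1_V)).$$
Since $\mathbb Ee^{\pm\lambda\xi_V}\le e^{2\lambda^2|V|}$, we have $\mathbb P(\mathcal B_V)\le t_Ve^{-8\lambda^2|V|}$.

Write $V'\sim V$ if $V'\neq V$ and some pair meets both sets. Then $\sum_{V'\sim V}t_{V'}\le4\lambda^2|V|$, so $\prod_{V'\sim V}(1-t_{V'})\ge e^{-8\lambda^2|V|}$. Hence some signing avoids every $\mathcal B_V$. Now sum over a cheapest decomposition of $1_Z$. ∎

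For a code $\nu$ on scalar vectors and $f\in\mathbb C^I$, define
$$\mathcal E(f)=\min_z\big(c_\nu(z)+\#\{i:|f_i-z_i|>1\}\big),\qquad [f]_p=\int_0^\infty\mathcal E(t^{-1/p}f)\,dt .$$
Only finitely many $z$ have cost at most $|I|$, so the minimum exists and is measurable in $f$. Also $[af]_p=a^p[f]_p$ for $a>0$.

For $p\in[r,r']$, let $\Theta(\zeta,\xi)$ denote either $|\zeta|^p$ or $\zeta\bar\xi$, and put $\mathcal N(\zeta,\xi)=|\zeta|^p+|\xi|^{p'}$. Fix a Lipschitz function $\chi\ge0$ supported in $[1,2]$ with $\int\chi(s)\,ds/s=1$, and put $\psi=\Theta\cdot\chi(\mathcal N)$. Then $\psi$ is bounded and Lipschitz, uniformly in $p$. It vanishes unless $\frac12\le\max(|\zeta|,|\xi|)\le2$.

For $\tau\ge0$, set
$$\Theta_\tau(\zeta,\xi)=\int_\tau^\infty\psi(t^{-1/p}\zeta,t^{-1/p'}\xi)\,dt .\tag{4}$$
By homogeneity, $\Theta_0=\Theta$, and $\Theta_\tau=\Theta\int_0^{\mathcal N/\tau}\chi(s)\,ds/s$ for $\tau>0$. Thus $\Theta_\tau$ is $\Theta$ cut off near the origin.

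**Lemma 3.** *There is $\lambda_0=\lambda_0(r)>0$ with the following property. If $0<\lambda\le\lambda_0$ and $\|\nu\|\le\lambda^\kappa$, there is a paired signing such that*
$$\Big|\sum_i\sigma_i\beta_i\Theta_\tau(f_i,g_i)\Big|\le C\lambda\Big(\|f\|_p^p+\|g\|_{p'}^{p'}+\lambda^{-\kappa}\big([f]_p+[g]_{p'}\big)\Big)$$
*for all $p\in[r,r']$, $\tau\ge0$, $f,g\in\mathbb C^I$ and both choices of $\Theta$.*

*Proof.* Let $\theta(\zeta)=0$ if $|\zeta|\le2$. Otherwise let $\theta(\zeta)$ be a nearest Gaussian integer. Let $\nu_1$ be the sum of the push-forwards of $\nu$ under $\zeta\mapsto(\theta(\zeta),0)$ and $\zeta\mapsto(0,\theta(\zeta))$. Let $\nu_2=\hat\nu_1$ be given by Lemma 1 with $\eta=2\lambda^\kappa$. Put
$$\mathcal A=\{a\in\mathbb Z[\mathrm i]^2:\tfrac12\le\lambda\max(|a_1|,|a_2|)\le2\},\qquad \nu_3=\sum_{a\in\mathcal A}(1_{\{a\}})_*\nu_2 .$$
Then $|\mathcal A|\le C\lambda^{-4}$, so $\|\nu_3\|\le C\lambda^{\kappa-4}\le\lambda^2$ for small $\lambda$. We also take $\lambda_0\le1/20$. Choose $\sigma$ by Lemma 2 for $\nu_3$.

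Fix $f,g$, and put
$$e=\mathcal E(f/\lambda)+\mathcal E(g/\lambda),\qquad n_s=\#\{i:\max(|f_i|,|g_i|)>s\}.$$
Let $z,z'$ attain the two minima, and let $E$ be the union of the two exceptional sets. Thus $|E|\le e$. Put $y=(\theta(z),\theta(z'))$.

For $i\notin E$, each coordinate of $\lambda y_i$ is within $3\lambda$ of the corresponding coordinate of $(f_i,g_i)$. For such $i$, $y_i\ne0$ also forces $\max(|f_i|,|g_i|)>\lambda$. Hence (3) and Lemma 1 give
$$c_{\nu_2}(y)\le e+2\eta(e+n_\lambda)\le C(e+\lambda^\kappa n_\lambda).$$

The sets $Z_a=\{i:y_i=a\}$, $a\in\mathcal A$, are disjoint. They satisfy $\sum_a|Z_a|\le n_{1/4}+e$ and $c_{\nu_3}(1_{Z_a})\le c_{\nu_2}(y)$. The properties of $\psi$ give
$$\sum_i|\psi(f_i,g_i)-\psi(\lambda y_i)|\le C(\lambda n_{1/4}+e).$$
Since $\psi(\lambda y)=\sum_{a\in\mathcal A}\psi(\lambda a)1_{Z_a}$, Lemma 2 yields
$$\Big|\sum_i\sigma_i\beta_i\psi(f_i,g_i)\Big|\le C\big(\lambda n_{1/4}+\lambda^{-5}e+\lambda^{\kappa-5}n_\lambda\big).$$

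Apply this to $(t^{-1/p}f,t^{-1/p'}g)$ and integrate in $t$, using (4). For $s\le1$, the integral of $n_s$ is at most $s^{-r'}(\|f\|_p^p+\|g\|_{p'}^{p'})$. The integral of $e$ is at most $\lambda^{-r'}([f]_p+[g]_{p'})$. Since $\kappa=r'+6$, the lemma follows. ∎

## 3. Coding the range of an integral operator

The following is [14, Lemma 3.4]. We include a proof based on the theorem of Kyng, Luh and Song [16]: for any finite family of vectors $v_e\in\mathbb C^d$, there are signs with
$$\Big\|\sum_e\pm v_ev_e^*\Big\|\le4\Big\|\sum_e(v_ev_e^*)^2\Big\|^{1/2}.$$

**Lemma 4.** *Let $H$ be an $I\times I$ matrix whose absolute row and column sums are at most $P$, where $P\geq1$. There is a matrix $\tilde H$ with $\|H-\tilde H\|_{2\to2}\le1$ and at most $CP^2$ nonzero entries in each row and column.*

*Proof.* Split $H/P$ into four nonnegative matrices. It then suffices to approximate, within $\zeta=1/(4P)$, a nonnegative matrix whose row and column sums are at most $1$.

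Put $\omega=(\zeta/48)^2$. Round the entries down to multiples of $\omega_0=2^{-s}\omega$, with $s$ so large that the error has norm at most $\zeta/2$. The result is the weighted adjacency matrix of a bipartite multigraph on $I\sqcup I$ with edge weight $\omega_0$.

Let $v_e$ be the indicator of the two ends of the edge $e$, and let $\Gamma=\omega_0\sum_ev_ev_e^*$. Then $\|\Gamma\|\le2$, and our matrix is an off-diagonal block of $\Gamma$. By [16], we can delete some edges and double the weight of the others while changing $\Gamma$ by at most $4(2\omega_0\|\Gamma\|)^{1/2}$.

Do this $s$ times. Inductively $\|\Gamma\|\le3$, and the total change is at most $4\sqrt6\sum_{l\ge1}(2^{-l}\omega)^{1/2}\le\zeta/2$. The final edge weight is $\omega$, so the diagonal of $\Gamma$ shows that all degrees are at most $3/\omega$. ∎

Let $L\ge2$. Call a family $(a_i)_{i\in I}$ of measurable functions on $(X,\mu)$ *$L$-admissible* if
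$$|a_i|\le1,\qquad\int|a_i|^q\,d\mu\le1,\qquad\sum_i|a_i(y)|^r\le L\quad(y\in X).$$
For $F\in L^p$ with $p\in[r,r']$, put $(AF)_i=\int a_iF\,d\mu$. We assume no bound on the operator norm of $A$.

**Proposition 5.** *Let $(a_i)$ be $L$-admissible, with nonzero values bounded away from $0$. There is a code with load at most $L^{-\kappa}$ such that*
$$[AF]_p\le CL^{-(r-1)/2}\big(L\|F\|_p^p+\|AF\|_p^p\big)\qquad(p\in[r,r'],\ F\in L^p).$$

*Proof.* Put $\alpha=(r-q)(r-1)\in(0,1)$, and define $b$ by $b^\alpha=2\cdot8^{r'}$. For $j\ge0$, let
$$a_i^j=a_i\,1_{\{b^{-j-1}<|a_i|\le b^{-j}\}},$$
and let $A_j$ be the corresponding operator. Then $A=\sum_{j=0}^JA_j$ for some finite $J$. Set
$$D_j=Lb^{j+1},\qquad\rho_j=b^{(j+1)(q-1)},\qquad\rho_j^*=Lb^{(j+1)(r-1)},\qquad s_j=b^{-j(2-q)} .$$
Admissibility gives
$$\|a_i^j\|_1\le\rho_j\le D_j,\qquad\sum_i|a^j_i(y)|\le\rho^*_j\le D_j,\qquad\|a_i^j\|_2^2\le s_j.\tag{5}$$
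The first two bounds also hold for $\sum_{l\le j}a_i^l$. So Schur's test gives
$$\|A_0+\dots+A_j\|_{L^p\to\ell^p}\le D_j.\tag{6}$$

**Step 1: one scale, square-integrable input.** Let $H_j=(A_jA_j^*+s_j\mathrm{Id})/(2s_j)$. By (5), its absolute row and column sums are at most $D_j^3$. Choose $\tilde H_j$ by Lemma 4.

The *$j$-atoms* are the nonzero columns of $\tilde H_j$, multiplied by $\pm1$ or $\pm\mathrm i$. There is $d_j$ with $1\le d_j\le CD_j^6$ such that each $j$-atom has support of size at most $d_j$, and each index lies in the support of at most $d_j$ of them.

Let $F\in L^2$. In $L^2\oplus\ell^2(I)$, put $v_i=(\overline{a_i^j},\sqrt{s_j}\,e_i)$, so that $\|v_i\|^2\le2s_j$. Choose $n\in\mathbb Z[\mathrm i]^I$ minimizing the norm of
$$R=(F,0)-\frac1{2s_j}\sum_ln_lv_l .$$
Comparing with $n=0$ and looking at the second component gives
$$\|n\|_2^2\le4s_j\|F\|_2^2 .\tag{7}$$
Comparing with $n\pm e_i$ and $n\pm\mathrm ie_i$ shows that the real and imaginary parts of $\langle R,v_i\rangle=(A_jF-H_jn)_i$ are at most $1/2$ in modulus. Thus $\|A_jF-H_jn\|_\infty\le1$.

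Also $|(H_jn-\tilde H_jn)_i|>1$ for at most $\|n\|_2^2$ indices. Finally, $\tilde H_jn$ is a sum of at most $\sum_l(|\operatorname{Re}n_l|+|\operatorname{Im}n_l|)\le\|n\|_2^2$ of the $j$-atoms.

**Step 2: one scale, general input.** Put $V_j=Lb^{j(1+r-q)}$. Split $F\in L^p$ as $F^{\rm lo}+F^{\rm mid}+F^{\rm hi}$, according to whether $|F|\le1/\rho_j$, $1/\rho_j<|F|\le V_j$, or $|F|>V_j$. By (5),
$$\|A_jF^{\rm lo}\|_\infty\le1,\qquad\#\{i:|(A_jF^{\rm hi})_i|>1\}\le\rho_j^*\|F^{\rm hi}\|_1 .$$
Apply Step 1 to $F^{\rm mid}$, and put
$$N_j(F)=4s_j\|F^{\rm mid}\|_2^2+\rho_j^*\|F^{\rm hi}\|_1 .$$
By (7), *some sum of at most $N_j(F)$ $j$-atoms is within $4$ of $A_jF$ at all but at most $N_j(F)$ indices.*

The substitution $x=t^{-1/p}|F(y)|$ and the inequalities $r\le p\le r'$ give
$$\begin{aligned}\int_0^\infty N_j(t^{-1/p}F)\,dt&=p\|F\|_p^p\Big(4s_j\int_{1/\rho_j}^{V_j}x^{1-p}dx+\rho_j^*\int_{V_j}^\infty x^{-p}dx\Big)\\&\le C\|F\|_p^p\big(s_j\rho_j^{r'-2}+s_jV_j^{2-r}+\rho_j^*V_j^{1-r}\big).\end{aligned}$$
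The first term in the last bracket is a constant times $b^{-j(r-q)/(r-1)}$. The other two are constants times $L^{2-r}b^{-\alpha j}$. Hence
$$\int_0^\infty N_j(t^{-1/p}F)\,dt\le CL^{2-r}b^{-\alpha j}\|F\|_p^p.\tag{8}$$

**Step 3: combining the scales.** Atoms with large $j$ have large supports, so merging all scales at once would cost too much. We merge them in decreasing order of $j$ and discard small values after each merge.

Put $h_j=8^{-j-1}/4$ and $\eta_j=D_j^{-\kappa}$. Let $\theta_j(\zeta)=\zeta$ if $|\zeta|>8^{-j}/2$, and $\theta_j(\zeta)=0$ otherwise. Let $\omega_j$ be the code that gives weight $\eta_j/(2d_j)$ to $h_jv$ for every $j$-atom $v$. Thus $\|\omega_j\|\le\eta_j/2$. Define
$$\nu_{J+1}=0,\qquad\nu_j=(\theta_j)_*\,\widehat{(\nu_{j+1}+\omega_j)},$$
using Lemma 1 with $\eta=\eta_j$. Since $\eta_{j+1}\le\eta_j/2$, induction gives $\|\nu_j\|\le\eta_j$. We show that $\nu=\nu_0$ works. It does not depend on $p$ or $F$.

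Fix $F$, and write $N_j=N_j(F/h_j)$ and $f_j=\sum_{l\ge j}A_lF$. Step 2, applied to $F/h_j$, gives a sum $z_j$ of at most $N_j$ vectors from the support of $\omega_j$ such that $|A_jF-z_j|\le8^{-j-1}$ outside a set $E_j$ with $|E_j|\le N_j$. Put
$$E=\bigcup_jE_j,\qquad y_{J+1}=0,\qquad y_j=\theta_j(y_{j+1}+z_j).$$
Downward induction shows that, outside $E$,
$$|f_j-y_{j+1}-z_j|\le8^{-j}/4,\qquad|f_j-y_j|\le8^{-j}.$$
In particular, $|AF-y_0|\le1$ outside $E$. The first inequality also gives
$$\|y_j\|_0\le|E|+\#\{i:|(f_j)_i|>8^{-j-1}\}.$$

Apply Lemma 1 to a cheapest decomposition of $y_{j+1}$ together with the summands of $z_j$, and then use (3). This gives
$$c_{\nu_j}(y_j)\le c_{\nu_{j+1}}(y_{j+1})+\eta_j\|y_{j+1}\|_0+N_j\Big(\log\frac{2d_j}{\eta_j}+\eta_jd_j\Big).$$
The last bracket is at most $C\log D_j$. Sum over $j$, and use $|E|\le\sum N_j$ and $\sum\eta_j\le1$. We obtain
$$\mathcal E(AF)\le C\sum_jN_j(F/h_j)\log D_j+\sum_j\eta_j\,\#\{i:|(f_{j+1})_i|>8^{-j-2}\}.$$

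Replace $F$ by $t^{-1/p}F$ and integrate in $t$. By (8) and the choice of $b$, the first sum contributes at most
$$CL^{2-r}\|F\|_p^p\sum_j8^{jr'}b^{-\alpha j}\log D_j\le CL^{2-r}(\log L)\|F\|_p^p .$$
By (6), $\|f_{j+1}\|_p\le\|AF\|_p+D_j\|F\|_p$. Since $8^{jr'}\le D_j$, the second sum contributes
$$\sum_j\eta_j8^{(j+2)p}\|f_{j+1}\|_p^p\le C\sum_jD_j^{1+r'-\kappa}\big(\|AF\|_p^p+\|F\|_p^p\big)\le CL^{-5}\big(\|AF\|_p^p+\|F\|_p^p\big).$$
These two bounds prove the proposition. ∎

Put $\gamma=(r-1)/(2\kappa)$.

**Proposition 6.** *Let $L\ge L_0(q,r)$, and let $A,A'$ come from two $L$-admissible families indexed by $I$. There is a paired signing such that*
$$\Big|\sum_i\sigma_i\beta_i\Theta_\tau(f_i,g_i)\Big|\le CL^{-\gamma}\big(\|f\|_p^p+L\|F\|_p^p+\|g\|_{p'}^{p'}+L\|F'\|_{p'}^{p'}\big)$$
*for all $p\in[r,r']$, $\tau\ge0$, both choices of $\Theta$, and all $F\in L^p$, $F'\in L^{p'}$, $f\in\{AF,A'F\}$, $g\in\{AF',A'F'\}$.*

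*Proof.* Suppose first that the nonzero values of both families are bounded away from $0$. Apply Lemma 3 with $\lambda=L^{-\gamma}$ to the sum of the two codes from Proposition 5. Its load is at most $2L^{-\kappa}\le\lambda^\kappa=L^{-(r-1)/2}$. This gives the assertion.

In general, replace the values of modulus at most $1/n$ by $0$. There are finitely many signings, so one of them works for infinitely many $n$. Let $n\to\infty$ along these and use dominated convergence. ∎

## 4. Proof of Theorem C

By (K3) and the Cauchy–Schwarz inequality, $|k|\le M^2$. So the rows and columns of $k$ have norm at most $M^2$ in every $L^s$ with $q\le s\le\infty$.

For $p\in[r,r']$ this gives $\|TF\|_\infty\le M^2\|F\|_p$. By dominated convergence, $T$ maps $C_c(X)$ into $C_0(X)$, and hence it maps $L^p$ into $C_0(X)$. Thus $\mathcal R_p$ is a closed subspace of $L^p$, whose elements we identify with their representatives $Tf\in C_0(X)$. It contains every $k(\cdot,y)$. Moreover,
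$$|k(x,y)-k(x',y)|\le M\|k(x,\cdot)-k(x',\cdot)\|_2,$$
so the family $\{k(\cdot,y)\}_{y\in X}$ is equicontinuous. All of this also holds for $k^\dagger$.

**The initial sample.** In each $X_i$, fix a sequence whose empirical measures converge weakly on $\overline{X_i}$ to $\mu_i^{-1}\mu|_{X_i}$. Independent random points have this property almost surely.

Fix a finite number $n$ of cells. A *sample of level $l$* is a list of $2^l$ points in each of $X_1,\dots,X_n$. For such a sample, write
$$\Sigma_l(h)=\sum_{i\le n}\mu_i2^{-l}\sum_{x\text{ in list }i}h(x),\qquad Q_l^p(f)=\Sigma_l(|f|^p)+\|f\|_p^p .$$
Start at level $N$ with the first $2^N$ terms of each sequence. As $N\to\infty$, we have $\Sigma_N(h)\to\int_{X_1\cup\dots\cup X_n}h\,d\mu$ for continuous $h$. By the Arzelà–Ascoli theorem, the convergence is uniform on bounded equicontinuous families. So for large $N$,
$$Q_N^r(f)\le3M^{2r}\quad\text{for all }f=k(\cdot,y)\text{ and }f=k^\dagger(\cdot,y).\tag{9}$$

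**Halving.** Suppose a sample of level $l\ge1$ satisfies
$$Q^r_l(f)\le6M^{2r}\quad\text{for all }f=k(\cdot,y)\text{ and }f=k^\dagger(\cdot,y).\tag{10}$$
Let $I$ index its points, and pair them within each list. Put $L=2^l/\delta$, and put $\beta_x=\mu_i/\delta$ for $x$ in list $i$. Then $\Sigma_l(h)=L^{-1}\sum_x\beta_xh(x)$.

By (10), the families $k(x,\cdot)/(6M^2)$ and $k^\dagger(x,\cdot)/(6M^2)$ are $L$-admissible. Let $A,A'$ be their operators. The samples of $f\in\mathcal R_p$ form the vector $A(6M^2f)$, and those of $f\in\mathcal R_p^\dagger$ form $A'(6M^2f)$.

Choose signs by Proposition 6 and keep the points with sign $+1$. This is a sample of level $l-1$, and $\Sigma_{l-1}(h)-\Sigma_l(h)=L^{-1}\sum_x\sigma_x\beta_xh(x)$. Hence, for $f\in\mathcal R_p\cup\mathcal R_p^\dagger$ and $g\in\mathcal R_{p'}\cup\mathcal R^\dagger_{p'}$,
$$\big|(\Sigma_{l-1}-\Sigma_l)\big(\Theta_\tau(f,g)\big)\big|\le\varepsilon_l\big(Q_l^p(f)+Q_l^{p'}(g)\big),\qquad\varepsilon_l=C(2^{-l}\delta)^\gamma.\tag{11}$$

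Taking $\Theta=|\zeta|^p$, $g=0$ and $\tau=0$ gives $Q^p_{l-1}(f)\le(1+\varepsilon_l)Q_l^p(f)$. Choose $\delta_0\le1/L_0$ so small that $\prod_{l\ge1}(1+\varepsilon_l)\le2$. Then $Q_l^p\le2Q^p_N$ at every level reached. By (9), condition (10) persists, and we can continue to level $0$. Summing (11) gives
$$\big|(\Sigma_0-\Sigma_N)\big(\Theta_\tau(f,g)\big)\big|\le C\delta^\gamma\big(Q_N^p(f)+Q_N^{p'}(g)\big).$$

**Limits.** Let $N\to\infty$ along a subsequence on which the $n$ surviving points converge. We obtain $x_i^{(n)}\in\overline{X_i}$ such that, for all $p,f,g,\tau$ as above,
$$\Big|\sum_{i\le n}\mu_i\Theta_\tau(f,g)(x_i^{(n)})-\int_{X_1\cup\dots\cup X_n}\Theta_\tau(f,g)\,d\mu\Big|\le C\delta^\gamma\big(\|f\|_p^p+\|g\|_{p'}^{p'}\big).\tag{12}$$

If there are finitely many cells, take all of them. Otherwise let $n\to\infty$ along a diagonal subsequence on which $x_i^{(n)}\to x_i$ for every $i$. For $\tau>0$, the function $\Theta_\tau(f,g)$ is continuous and compactly supported, because $f,g\in C_0(X)$. Its support meets only finitely many $\overline{X_i}$. So for $\tau>0$, (12) holds for the points $x_i$, with the full sum and the integral over $X$.

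Now let $\tau\downarrow0$. For $\Theta=|\zeta|^p$ and $g=0$, monotone convergence gives (1). For $\Theta=\zeta\bar\xi$ and $\|f\|_p=\|g\|_{p'}=1$, use dominated convergence with majorant $|f|^p+|g|^{p'}$, which is summable by (1). This gives (2), by homogeneity. ∎

## 5. Proofs of Theorem A and Corollary B

**The kernel.** Let $\mu$ be Haar measure on $G$, and put
$$k(x,y)=m(x)K(y^{-1}x)m(y)^{-1},\qquad\Phi=w|K| .$$
Condition (K3) follows from $K*K=K$.

We have $|k(x,y)|\le\Phi(y^{-1}x)=\Phi^\vee(x^{-1}y)$. So (H) and left invariance give the norm bounds in (K1). Also $\Phi(x)\le\Phi*\Phi(x)=\int\Phi\,\ell_x\Phi^\vee$. The last expression is a matrix coefficient of the regular representation, so it vanishes at infinity. This completes (K1).

For (K2), note that
$$k(\cdot,x)=m(x)^{-1}\,m\,\ell_xK,\qquad k(x,\cdot)=m(x)\,m^{-1}\,\ell_xK^\vee .$$
Since $m^{\pm1}\le Cw$ and left translation is strongly continuous on $L^2_w$, (K2) follows.

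The map $\phi\mapsto mW\phi$ is an isometric isomorphism of $\mathrm{Co}\,L^p_m$ onto $\mathcal R_p$. It sends $\pi^*(x)u$ to $m(x)k(\cdot,x)$. The norm of $T$ on $L^p$ is $B_p$.

**The points.** If $G$ is discrete, use all its points. Then (1) and (2) hold with no error.

Otherwise, choose a symmetric, open, relatively compact unit neighbourhood $V$ with $V^5\subseteq U$. Choose a maximal family of disjoint translates $g_lV$. The sets $g_lV^2$ cover $G$, so there is a Borel partition $(G_l)$ of $G$ with $g_lV\subseteq G_l\subseteq g_lV^2$.

Haar measure is nonatomic. So for $\delta\le\mu(V)$, each $G_l$ splits into at most $\mu(V^2)/\delta$ Borel sets with measures in $[\delta,2\delta]$. These form our partition $(X_i)$. The sets $g_lV$ are disjoint, so a volume comparison shows that left translates of a given compact set meet boundedly many $\overline{X_i}$.

Apply Theorem C with $\delta$ so small that $C\delta^\gamma\le\varepsilon$. The resulting family is relatively separated and $V^5$-dense. Part (a) is inequality (1).

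**Synthesis.** Let $\varphi\in C_c(G)$. Minkowski's inequality, Fubini's theorem and (K3) give $T^\dagger\varphi\in\mathcal R^\dagger_{p'}$ and
$$\int(TF)\,\bar\varphi\,d\mu=\int F\,\overline{T^\dagger\varphi}\,d\mu\qquad(F\in L^p).\tag{13}$$
Give sequences the norm $(\sum\mu_i|c_i|^p)^{1/p}$. For finitely supported $c$, put $Dc=\sum\mu_ic_ik(\cdot,x_i)\in\mathcal R_p$. Then
$$\int(Dc)\,\bar\varphi\,d\mu=\sum_i\mu_ic_i\,\overline{T^\dagger\varphi(x_i)} .\tag{14}$$
Taking suprema over $\varphi\in C_c(G)$ with $\|\varphi\|_{p'}\le1$, we get
$$B_p=\sup_\varphi\|T^\dagger\varphi\|_{p'},\qquad\|D\|=\sup_\varphi\Big(\sum_i\mu_i|T^\dagger\varphi(x_i)|^{p'}\Big)^{1/p'}.\tag{15}$$
By (1) for $\mathcal R^\dagger_{p'}$,
$$(1-\varepsilon)^{1/p'}B_p\le\|D\|\le(1+\varepsilon)^{1/p'}B_p .$$
Up to the identifications above and the factors $\mu_i\in[\delta,2\delta]$, the map $D$ is synthesis. This proves (b).

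**Reconstruction.** Suppose $B_p<\infty$. Then $D$ extends to all of $\ell^p$, with unconditional convergence in $\mathcal R_p$. The operator $\mathbf S$ corresponds to $f\mapsto D(f(x_i))_i$.

Let $f\in\mathcal R_p$, $\varphi\in C_c(G)$ and $g=T^\dagger\varphi$. By (13), (14) and (2),
$$\Big|\int(\mathbf Sf-f)\bar\varphi\,d\mu\Big|=\Big|\sum_i\mu_if(x_i)\overline{g(x_i)}-\int f\bar g\,d\mu\Big|\le\varepsilon B_p\|f\|_p\|\varphi\|_{p'} .$$
Thus $\|\mathrm{Id}-\mathbf S\|\le\varepsilon B_p$. If this is less than $1$, then $\mathbf S$ is invertible. The map $f\mapsto((\mathbf S^{-1}f)(x_i))_i$ is a bounded right inverse of $D$, and $\mathbf S^{-1}D$ is a bounded left inverse of analysis. This proves (c). ∎

**Proof of Corollary B.** Choose $r$ with $q<r<\min(p,p')$. Since $K^\vee=\overline K$, the kernel $k^\dagger$ is the one attached to the weight $1/m$. So $\mathrm{Co}\,L^{p'}_{1/m}$ is identified with $\mathcal R^\dagger_{p'}$.

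Suppose $B_p<\infty$. By (15) and density, $T^\dagger$ has norm $B_p$ on $L^{p'}$. Theorem C is symmetric in $k$ and $k^\dagger$. Hence, for $\varepsilon B_p<1$, the proof of (c) applies to both spaces with the same points.

Conversely, suppose a family as in statement 2 exists. The identities (15) hold for any family, with $\mu_i=1$. The atomic decomposition of $\mathrm{Co}\,L^p_m$ gives $\|D\|<\infty$. The Banach frame for $\mathrm{Co}\,L^{p'}_{1/m}$ gives $\|g\|_{p'}\le C'\|(g(x_i))_i\|_{p'}$ on $\mathcal R^\dagger_{p'}$ for some constant $C'$. So (15) yields $B_p\le C'\|D\|<\infty$. ∎
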